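\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cinfty}{\mathcal{C}^{\infty}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\normalfont(\roman*)}

\title{Gluing manifolds by rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
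Let $M$ be a $\Cinfty$ manifold of dimension $n\geq1$. We prove that $M$ has an atlas $\varphi_1,\ldots,\varphi_{2n}$ such that, for $i<j$, the change of coordinates $\varphi_i\circ\varphi_j^{-1}$ is given by rational functions on each component of its domain. This settles, for all manifolds, the one-sided version of a question of Gromov. The original question, in which the inverse maps must be rational too, is not settled here. We also prove that every manifold can be assembled from open subsets of nonsingular rational real algebraic varieties by means of regular gluing maps, although Nash's conjecture on rational models is false. The main tool is an approximation theorem with no homotopy hypothesis, in which a rational source variety is constructed to fit the given map.
\end{abstract}

\section{Introduction}\label{sec:1}

Approximation theory in real algebraic geometry works best for varieties that are rational or close to being rational. Such varieties are topologically special, and it is natural to ask how much of differential topology can be reached with rational maps. In this paper we show that every manifold can be glued together by them.

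Real algebraic varieties and regular maps are understood in the sense of \cite{BCR}. In particular, every variety is isomorphic to an algebraic subset of some $\R^m$. Topological terms refer to the Euclidean topology unless the name of Zariski is attached. Manifolds are Hausdorff, second countable and of class $\Cinfty$, and they have no boundary unless we say so. Spaces of $\Cinfty$ maps carry the weak $\Cinfty$ topology \cite{Hirsch}. An \emph{open embedding} is a $\Cinfty$ diffeomorphism onto an open subset. The letter $n$ always denotes a positive integer.

Let $X$, $Y$ be nonsingular real algebraic varieties and let $\Omega$ be an open subset of $X$. We call a map $\Omega\to Y$ \emph{locally regular} if near each point it agrees with a regular map defined on a Zariski open subset of $X$. Composites of locally regular maps are locally regular. For $X=Y=\R^n$, the condition means that on each connected component of $\Omega$ the map is given by $n$ quotients of polynomials whose denominators do not vanish there.

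\begin{definition}\label{def-1-1}
Let $\varphi_i\colon U_i\to\R^n$, $i=1,\ldots,r$, be a $\Cinfty$ atlas of a manifold. The sets $U_i$ may be disconnected or empty. The atlas is \emph{one-sided rational} if the map
\[
\varphi_i\circ\varphi_j^{-1}\colon\varphi_j(U_i\cap U_j)\to\R^n
\]
is locally regular whenever $i<j$. It is \emph{birational} if this holds for all $i$ and $j$.
\end{definition}

The uniformly rational varieties studied in \cite{Kucharz} are covered by Zariski open sets isomorphic to Zariski open subsets of $\R^n$, so they have birational atlases. So do closed manifolds with a real projective structure, among them all closed surfaces. Whether every closed manifold has a birational atlas is a question attributed to Gromov (cf.\ \cite{Gromov2}). Our main result answers its one-sided version.

\begin{theorem}\label{th-1-2}
Every $n$-dimensional manifold has a one-sided rational atlas with $2n$ charts.
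\end{theorem}

For closed manifolds this can be said in elementary terms.

\begin{corollary}\label{cor-1-3}
Every closed $n$-dimensional manifold has a finite atlas with contractible chart domains such that, for any two overlapping charts, one of the two changes of coordinates is the restriction of a single rational map $\R^n\dashrightarrow\R^n$. In particular, the graph of every change of coordinates is an open subset of a rational variety.
\end{corollary}

\begin{proof}
Take an atlas as in Theorem~\ref{th-1-2} and a Riemannian metric. Cover the manifold by finitely many geodesically convex open balls, each contained in some $U_i$, and use the corresponding $\varphi_i$ as a chart on each ball. The intersection of two such balls is empty or connected.
\end{proof}

If the manifold becomes parallelizable after a point is removed, Corollary~\ref{cor-1-3} is easy: one immerses the complement of the point in $\R^n$ and approximates a single gluing map by polynomials. For a general tangent bundle many charts have to overlap. Approximating the changes of coordinates separately then destroys the cocycle identities, and this is the difficulty to be overcome.

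We stress that the inverses of our rational maps are algebraic, but we do not prove that they are rational. Thus Theorem~\ref{th-1-2} falls short of Gromov's question itself. It does show that every manifold has an atlas in the pseudogroup generated by rational local diffeomorphisms of $\R^n$. Hence no obstruction to birational atlases can remain valid for that pseudogroup.

By the theorem of Nash and Tognoli \cite{Nash,Tognoli}, every closed manifold is diffeomorphic to a nonsingular real algebraic variety. Nash conjectured that for a connected manifold the variety can be chosen rational. This fails for orientable surfaces of genus at least two \cite{Comessatti} and for many $3$-manifolds \cite{Kollar1}. Weaker forms are known to hold: one may allow $\Cinfty$ blow-ups and blow-downs \cite{Mikhalkin} or, in dimension three, nonprojective models \cite{Kollar2}. The next form is valid in all dimensions and leaves the manifold unchanged.

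\begin{theorem}\label{th-1-4}
Let $M$ be an $n$-dimensional manifold. There exist a properly embedded hypersurface $\Lambda\subset M$ with compact components and an open neighborhood $T$ of $\Lambda$ with the following properties:
\begin{enumerate}
\item Each connected component $E$ of $T$ or of $M\setminus\Lambda$ has an open embedding $\theta_E\colon E\to X_E$ into a nonsingular rational real algebraic variety.
\item If a component $E$ of $T$ meets a component $E'$ of $M\setminus\Lambda$, then $\theta_{E'}=F\circ\theta_E$ on $E\cap E'$ for some regular map $F\colon X_E\to X_{E'}$.
\end{enumerate}
\end{theorem}

The gluing maps are obtained by approximation. Recall that a variety $Y$ is \emph{retract rational} if the identity of some Zariski open dense subset of $Y$ factors, by regular maps, through a Zariski open subset of some $\R^m$. Rational varieties are retract rational. For maps into homogeneous spaces, Bochnak and Kucharz \cite{BK} proved that being homotopic to a regular map implies being approximable by regular maps. Kucharz \cite{Kucharz} proved the $k$-regulous counterpart for uniformly rational targets, and Banecki \cite{Banecki1,Banecki2} extended the regular version to all nonsingular retract rational targets. In these results the source is fixed, and the homotopy hypothesis cannot be dropped. We show that it can be met by choosing the source, even among rational varieties.

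A compact connected manifold with boundary $P$, of positive dimension, will be called \emph{elementary} if there is a Morse function $f\colon P\to[a,b]$ with $\partial P=f^{-1}(\{a,b\})$, no critical point on $\partial P$, and at most one critical point in $\Int P$. An example is $L\times[0,1]$, where $L$ is any closed connected manifold.

\begin{theorem}\label{th-1-5}
Let $P$ be an elementary manifold, $Y$ a nonsingular retract rational real algebraic variety, and $g\colon\Int P\to Y$ a $\Cinfty$ map. Then there exist a nonsingular rational real algebraic variety $X$ and an open embedding $\theta\colon\Int P\to X$ such that every neighborhood of $g$ in $\Cinfty(\Int P,Y)$ contains a map $F\circ\theta$ with $F\colon X\to Y$ regular.
\end{theorem}

The proofs of the three theorems are completed in Section~\ref{sec:4}. In Section~\ref{sec:2} we construct a rational model of a neighborhood of a level set, together with a regular map in a prescribed homotopy class. This model has a birational chart, which in general misses part of the level set. In Section~\ref{sec:3} we repeat the construction $n$ times, each model serving as the target for the next. The resulting charts cover the level set, and the cocycle identities hold automatically because the models form a chain.

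Several ingredients have precedents. Lemma~\ref{lem-2-2} is a variant of the generic projection argument behind Gabber's presentation lemma (see \cite{CHK}) and \cite[Proposition~2.2]{Banecki2}. The cancellation of denominators in Step~3 of Proposition~\ref{prop-2-4} follows \cite[Lemma~2.4]{Banecki2}. Equations of the form $f=qt$ occur in the proof that blowing up preserves uniform rationality \cite[p.~885]{Gromov1}, \cite{BB}. For recent work on birational charts of rational varieties, see \cite{Banecki3}.

\section{Rational models of slices}\label{sec:2}

By a Nash manifold we mean a Nash submanifold of some $\R^m$.

\begin{definition}\label{def-2-1}
An $n$-dimensional \emph{slice} is a pair $(N,H)$, where $N$ is an $n$-dimensional Nash manifold and $H$ is a nonempty compact connected subset of the form $H=f^{-1}(0)$, for some Nash function $f\colon N\to\R$ with only finitely many critical points on $H$.
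\end{definition}

We need an algebraic lemma and a topological one.

\begin{lemma}\label{lem-2-2}
Let $W\subseteq\R^m$ be an irreducible nonsingular algebraic set of dimension $n$, and $A$ its ring of polynomial functions. Let $f\in A$ be nonzero, $S\subseteq f^{-1}(0)$ a nonempty finite set, and $u\in A$ a function with no zero in $S$. Then there exist algebraically independent elements $x_1,\ldots,x_n\in A$ and an element $q$ of $R=\R[x_1,\ldots,x_n]$ such that $q\geq0$ on $W$, $q=1$ on $S$, and
\begin{equation}\label{eq-1}
qA\subseteq R+f^2A,\qquad q\in uA+f^2A.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\subset\CB^m$ be the zero set of $f$ on the complexification of $W$, so that $\dim Z=n-1$. Consider the following subsets of $\PB^{m-1}(\CB)$: the points at infinity of $Z$ and, for each $s\in S$, the directions in $T_sW\otimes\CB$ and the directions of the vectors $z-s$ with $z\in Z\setminus\{s\}$. Their Zariski closures have dimension at most $n-1$. Hence the complexified kernel of a general real linear map $x=(x_1,\ldots,x_n)\colon\R^m\to\R^n$ contains none of these directions.

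For such an $x$, the map $x\colon Z\to\CB^n$ is finite. Moreover, for each $s\in S$, the functions $x_i-x_i(s)$ generate the maximal ideal of the local ring of $W$ at $s$, and $s$ is the only point of $Z$ above $x(s)$. In particular, the $x_i$ are algebraically independent in $A$, and $D=A/f^2A$ is a finite $R$-module.

Let $\m_s\subset R$ be the maximal ideal of $x(s)$. By the preceding paragraph, $D/\m_sD=\R$, and $u$ has nonzero image in this field. Therefore the finite $R$-module
\[
C=A/(R+f^2A)\oplus A/(uA+f^2A)
\]
satisfies $\m_sC=C$ for all $s\in S$. Thus $IC=C$ for $I=\prod_{s\in S}\m_s$. By Nakayama's lemma, $C$ is annihilated by some $q_0\in1+I$. We take $q=q_0^2$.
\end{proof}

\begin{lemma}\label{lem-2-3}
Let $N$, $H$, $f$ be as in Definition~\ref{def-2-1}, and let $q\colon N\to\R$ be a $\Cinfty$ function that is positive at the critical points of $f$ on $H$. Then
\[
N'=\{(w,t)\in N\times\R: f(w)=q(w)t\}
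\]
is an $n$-dimensional submanifold near $H\times\{0\}$. Moreover, there is a diffeomorphism $\kappa$ from a neighborhood of $H$ in $N$ onto a neighborhood of $H\times\{0\}$ in $N'$ with $\kappa(w)=(w,0)$ for all $w\in H$.
\end{lemma}

\begin{proof}
Along $H\times\{0\}$ the differential of $f-qt$ equals $df-q\,dt$, which is nonzero. This proves the first assertion.

Choose a positive $\Cinfty$ function $\lambda$ on $N$ that equals $q$ on an open set $O$ containing the critical points of $f$ on $H$. Choose a compactly supported vector field $\xi$ with $df(\xi)=1$ near the compact set $H\setminus O$, and let $\psi_s$ be its flow. Consider the equation
\[
f(\psi_s(w))=q(\psi_s(w))\,\frac{f(w)}{\lambda(w)}
\]
in the unknown $s$. For $w\in H\setminus O$ it has the solution $s=0$, at which the $s$-derivatives of the two sides are $1$ and $0$. By the implicit function theorem, for $w$ near $H\setminus O$ it has a unique small solution $s(w)$, which is a $\Cinfty$ function of $w$. If $w\in O$, then $s=0$ is a solution. We can therefore extend $s(w)$ by zero over $O$ and define
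\[
\kappa(w)=\Bigl(\psi_{s(w)}(w),\frac{f(w)}{\lambda(w)}\Bigr)\in N'
\]
on a neighborhood of $H$. Clearly, $\kappa(w)=(w,0)$ on $H$.

On $O$ the first component of $\kappa$ is the identity. At a point $w\in H\setminus O$, the derivative of $\kappa$ is injective on $T_wH$, and its second component $df/\lambda$ has kernel $T_wH$. So $\kappa$ is a local diffeomorphism at every point of $H$. Being injective on the compact set $H$, it is an open embedding of a neighborhood of $H$.
\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{prop-2-4}
Let $(N,H)$ be an $n$-dimensional slice, $S\subseteq H$ a finite set, $Y$ a nonsingular retract rational real algebraic variety, and $g\colon N\to Y$ a $\Cinfty$ map. Then there exist an open semialgebraic neighborhood $V$ of $H$ in $N$, a nonsingular rational real algebraic variety $X$, and an open embedding $\theta\colon V\to X$ with the following properties:
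\begin{enumerate}
\item The map $g|_V$ is homotopic to $G\circ\theta$ for some regular map $G\colon X\to Y$.
\item There exist a Nash function $q$ on $V$ with no zero in $S$, and a Zariski open set $X^\circ\subseteq X$ biregularly isomorphic to a Zariski open subset of $\R^n$, such that $\theta(H\setminus q^{-1}(0))\subseteq X^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be as in Definition~\ref{def-2-1}. We enlarge $S$ so that it is nonempty and contains the critical points of $f$ on $H$.

\smallskip
\emph{Step 1. Reduction to polynomial data.}
Regard $Y$ as an algebraic subset of $\R^l$. Since $Y$ is retract rational, it is irreducible and there is a rational retraction $\R^l\dashrightarrow Y$. (Extend the first map in the definition of retract rationality to a Zariski open subset of $\R^l$, and compose with the second.) Write the retraction as $\alpha/\beta$, where $\alpha\colon\R^l\to\R^l$ and $\beta\colon\R^l\to\R$ are polynomial and $\beta|_Y\neq0$. Then $\alpha/\beta$ satisfies the equations of $Y$, and
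\begin{equation}\label{eq-2}
\alpha(y)=\beta(y)\,y\quad\text{for all }y\in Y.
\end{equation}

The set $Y\setminus\beta^{-1}(0)$ is dense in $Y$, so a small perturbation of $g$ sends $S$ into it. We approximate the perturbed map near $H$ by a polynomial map into $\R^l$, and compose with a Nash retraction of a neighborhood of $Y$ onto $Y$ \cite[Corollary~8.9.5]{BCR}. The assertion depends only on the homotopy class of $g$ near $H$. After shrinking $N$, we may thus assume that $N$ is connected, $g$ is a Nash map, and $u=\beta\circ g$ has no zero in $S$.

By the Artin--Mazur theorem \cite[Theorem~8.4.4]{BCR}, a Nash diffeomorphism identifies $N$ with an open subset of an irreducible nonsingular algebraic set $W\subseteq\R^m$ in such a way that $f$ and $g$ become polynomial. As $N$ is Zariski dense in $W$, we have $g(W)\subseteq Y$. Let $A$, $R$, $q$ be given by Lemma~\ref{lem-2-2}, and let $K=\R(x_1,\ldots,x_n)$ be the field of fractions of $R$. All the rings below, apart from completions, lie in the field of fractions of $A$.

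\smallskip
\emph{Step 2. A modification of $W$.}
Consider the closed subscheme of $\Spec A\times\mathbb{A}^1_\R$ defined by $f=qt$. As in Lemma~\ref{lem-2-3}, it is smooth of dimension $n$ at each point of $H'=H\times\{0\}$. Since $H'$ is connected, it meets only one irreducible component of this scheme. Since $q=1$ on $S$, that component is the closure of the graph of $f/q$. Hence, for every $p\in H'$, the local ring $\OO_p$ of the scheme at $p$ is a regular local ring obtained by localizing $A[t]$, where now $t=f/q$.

For $a\in A$, use \eqref{eq-1} to write $qa=r+f^2b$ with $r\in R$ and $b\in A$, and set $\tilde a=r/q$. Set also $\tilde t=\tilde f/q$. These elements belong to $R[1/q]\subset K$. Because $f^2/q=qt^2$, we have
\begin{equation}\label{eq-3}
\tilde a-a\in qt^2A,\qquad \tilde t-t\in t^2A.
\end{equation}
In particular, $\tilde a$ and $\tilde t$ belong to every $\OO_p$, and they agree with $a$ and $t$ modulo the square of the maximal ideal.

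\smallskip
\emph{Step 3. The map $G$.}
Write $g=(g_1,\ldots,g_l)$ and $\tilde g=(\tilde g_1,\ldots,\tilde g_l)$, and let $p\in H'$. By \eqref{eq-1}, $q=uc+f^2d$ for some $c,d\in A$, that is,
\[
q\,(1-qt^2d)=uc.
\]
Hence $u$ divides $q$ in $\OO_p$, and \eqref{eq-3} gives $\tilde g\equiv g$ modulo $ut\OO_p$. Now $\beta(g)=u$, and $\alpha(g)=ug$ by \eqref{eq-2}. It follows that
\[
\beta(\tilde g)=u\,(1+te_1),\qquad\alpha(\tilde g)=u\,(g+te_2)
\]
for some $e_1\in\OO_p$ and $e_2\in\OO_p^l$. Thus $\beta(\tilde g)\neq0$, and we can define
\begin{equation}\label{eq-4}
G=(G_1,\ldots,G_l)=\frac{\alpha(\tilde g)}{\beta(\tilde g)}=\frac{g+te_2}{1+te_1}.
\end{equation}
The first quotient shows that $G$ belongs to $K^l$, does not depend on $p$, and satisfies the equations of $Y$. The second shows that $G\in\OO_p^l$ and that the value of $G$ at $p=(w,0)$ is $g(w)$.

\smallskip
\emph{Step 4. The variety $X$.}
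Let $w_1,\ldots,w_m\in A$ be the coordinate functions of $\R^m$. Let $B$ be the integral closure in $K$ of
\[
R[\tilde w_1,\ldots,\tilde w_m,\tilde t,G_1,\ldots,G_l].
\]
It is a finitely generated normal $\R$-algebra with field of fractions $K$. Define $X$ to be the real algebraic variety of all smooth real points of $\Spec B$.

Put $e=\deg\beta$ and $\rho=q^{e+1}\beta(\tilde g)$. Then $\rho$ is a nonzero element of $qR$, so both $q$ and $\beta(\tilde g)$ are invertible in the normal ring $R[1/\rho]$. Consequently,
\[
R\subseteq B\subseteq R[1/\rho].
\]
Hence $(x_1,\ldots,x_n)$ maps the Zariski open dense set $X^\circ=X\setminus\rho^{-1}(0)$ biregularly onto $\R^n\setminus\rho^{-1}(0)$. In particular, $X$ is a nonsingular rational variety of dimension $n$. By Step~3, $G$ is a regular map from $X$ into $Y$.

\smallskip
\emph{Step 5. The embedding $\theta$.}
For each $p\in H'$, the ring $\OO_p$ is integrally closed and contains the generators listed in Step~4, so it contains $B$. These inclusions define a morphism $\Phi$ from a Zariski neighborhood of $H'$ in $\Spec A[t]$ to $\Spec B$. Let $\mathfrak p\subset B$ be the maximal ideal of the real point $\Phi(p)$.

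The differentials of $w_1,\ldots,w_m,t$ span the cotangent space at $p$. By \eqref{eq-3}, so do those of $\tilde w_1,\ldots,\tilde w_m,\tilde t$. Therefore the homomorphism of completions
\[
\widehat{B_{\mathfrak p}}\to\widehat{\OO_p}
\]
is surjective. Both rings have dimension $n$. The first is a domain, by Zariski's theorem that a normal variety is analytically irreducible \cite[Chapter~VIII, \S13]{ZS}. So the homomorphism is an isomorphism. Thus $\Phi(p)\in X$, and on real points $\Phi$ is a local diffeomorphism at $p$. Furthermore, $\Phi$ is injective on $H'$, because $\tilde w_i=w_i$ there.

Let $\kappa$ be given by Lemma~\ref{lem-2-3}. Since $H$ is compact, $\theta=\Phi\circ\kappa$ is an open embedding of an open semialgebraic neighborhood $V$ of $H$ into $X$. By \eqref{eq-4}, the maps $G\circ\theta$ and $g$ agree on $H$. They are therefore homotopic on $V$ if $V$ is small enough, which proves (i).

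Finally, for $w\in H$ we have $\rho(\theta(w))=q(w)^{e+1}u(w)$ and $q(w)=u(w)c(w)$. So $q(w)\neq0$ implies $\theta(w)\in X^\circ$, which proves (ii).
\end{proof}

\section{Chains of rational models}\label{sec:3}

We use the following known result, in which the role of homotopy is explicit.

\begin{theorem}\label{th-3-1}
Let $X$, $Y$ be nonsingular real algebraic varieties, with $Y$ retract rational, and let $\Omega$ be an open subset of $X$. If a $\Cinfty$ map $h\colon\Omega\to Y$ is homotopic to the restriction of a regular map $X\to Y$, then every neighborhood of $h$ in $\Cinfty(\Omega,Y)$ contains the restriction of a regular map $X\to Y$.
\end{theorem}

\begin{proof}
By \cite[Theorem~1.8 and Observation~1.6]{Banecki2}, the variety $Y$ is malleable, that is, it has a dominating regular spray. The homotopy can be chosen of class $\Cinfty$. The assertion is then the case $k=\infty$ of \cite[Theorem~3.6 and Lemma~4.1]{Kucharz}, applied to the projection $X\times Y\to X$. See also \cite{BK}.
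\end{proof}

We now produce a one-sided rational atlas near a slice. It lies between two varieties: its charts are locally regular functions on the first, and the second receives a locally regular map from each chart.

\begin{proposition}\label{prop-3-2}
Let $(N,H)$ be an $n$-dimensional slice, $Y$ a nonsingular retract rational real algebraic variety, and $g\colon N\to Y$ a $\Cinfty$ map. Then there exist an open neighborhood $V$ of $H$, a nonsingular rational real algebraic variety $X$, and an open embedding $\theta\colon V\to X$ with the following property. For every neighborhood $\U$ of $g|_V$ in $\Cinfty(V,Y)$ there exist a regular map $F\colon X\to Y$ and a one-sided rational atlas $\varphi_1,\ldots,\varphi_n$ of $V$ such that
\begin{enumerate}
\item $F\circ\theta\in\U$,
\item each $\varphi_j$ has bounded image,
\item the maps $\varphi_j\circ\theta^{-1}$ and $F\circ\theta\circ\varphi_j^{-1}$ are locally regular for all $j$.
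\end{enumerate}
\end{proposition}

\begin{proof}
Set $X_0=Y$, $V_0=N$, $\theta_0=g$ and $H_0=H$. Let $1\leq j\leq n$, and suppose that we have an open semialgebraic neighborhood $V_{j-1}$ of $H$, a $\Cinfty$ map $\theta_{j-1}\colon V_{j-1}\to X_{j-1}$ into a nonsingular retract rational variety, and a semialgebraic set $H_{j-1}\subseteq H$ of dimension at most $n-j$.

Decompose $H_{j-1}$ into finitely many connected Nash submanifolds \cite[Proposition~2.9.10]{BCR}, and let $S_j$ consist of one point from each of them. Apply Proposition~\ref{prop-2-4} to the slice $(V_{j-1},H)$, the set $S_j$ and the map $\theta_{j-1}$. We obtain an open embedding $\theta_j\colon V_j\to X_j$ into a nonsingular rational variety, a Nash function $q_j$, and a biregular isomorphism $\chi_j$ from a Zariski open set $X_j^\circ\subseteq X_j$ onto a Zariski open subset of $\R^n$. Put
\[
H_j=H_{j-1}\cap q_j^{-1}(0).
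\]
The analytic function $q_j$ does not vanish identically on any piece of the decomposition. Hence $\dim H_j\leq n-j-1$, and the recursion continues.

At the end $H_n=\varnothing$. By Proposition~\ref{prop-2-4}(ii), the open sets $V_n\cap\theta_j^{-1}(X_j^\circ)$, $j=1,\ldots,n$, cover $H$. Choose open sets $U_1,\ldots,U_n$ that still cover $H$ and have compact closures
\[
\overline{U}_j\subset V_n\cap\theta_j^{-1}(X_j^\circ).
\]
We set $V=U_1\cup\cdots\cup U_n$, $X=X_n$ and $\theta=\theta_n|_V$. None of these choices depends on $\U$.

By Proposition~\ref{prop-2-4}(i) and Theorem~\ref{th-3-1}, the map $\theta_{j-1}\circ\theta_j^{-1}\colon\theta_j(V_j)\to X_{j-1}$ can be approximated by restrictions of regular maps $F_j\colon X_j\to X_{j-1}$. Choosing such maps, we obtain a chain
\[
X=X_n\xrightarrow{\ F_n\ }X_{n-1}\longrightarrow\cdots\longrightarrow X_1\xrightarrow{\ F_1\ }X_0=Y.
\]
Define $\theta_j'\colon V_n\to X_j$ by $\theta_n'=\theta_n$ and $\theta_{j-1}'=F_j\circ\theta_j'$. As the approximations improve, each $\theta_j'$ tends to $\theta_j|_{V_n}$ in $\Cinfty(V_n,X_j)$, by descending induction on $j$. Since $V$ has compact closure in $V_n$, we can arrange that $\theta_0'|_V\in\U$ and that, for $j\geq1$, the map $\theta_j'|_V$ is an open embedding and $\theta_j'(\overline{U}_j)\subset X_j^\circ$.

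Now put
\[
F=F_1\circ\cdots\circ F_n,\qquad\varphi_j=\chi_j\circ\theta_j'|_{U_j}.
\]
The $\varphi_j$ form an atlas of $V$, and (i) and (ii) hold. On their respective domains we have
\begin{align*}
\varphi_i\circ\varphi_j^{-1}&=\chi_i\circ F_{i+1}\circ\cdots\circ F_j\circ\chi_j^{-1}\qquad\text{for }i<j,\\
\varphi_j\circ\theta^{-1}&=\chi_j\circ F_{j+1}\circ\cdots\circ F_n,\\
F\circ\theta\circ\varphi_j^{-1}&=F_1\circ\cdots\circ F_j\circ\chi_j^{-1}.
\end{align*}
So the atlas is one-sided rational and (iii) holds.
\end{proof}

\section{Gluing}\label{sec:4}

We first relate elementary manifolds to slices.

\begin{lemma}\label{lem-4-1}
For every elementary manifold $P$ there is a slice $(N,H)$ with the following properties: $N$ is diffeomorphic to $\Int P$, and for every open neighborhood $V$ of $H$ there is an open embedding $N\to V$ that is homotopic in $N$ to the identity.
\end{lemma}

\begin{proof}
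Let $f\colon P\to[a,b]$ be as in the definition of an elementary manifold. Choose $a<a'<b'<b$ so that the critical value, if any, lies in $(a',b')$. By the Nash--Tognoli theorem, we may regard the double $D$ of $P$ as a nonsingular algebraic set. Let $f_1$ be a polynomial function on $D$ that is sufficiently $\C^2$ close to $f$ on $P$, and put
\[
N=P\cap f_1^{-1}((a',b')).
\]
This set is a union of connected components of $f_1^{-1}((a',b'))$, so it is a Nash manifold. It is diffeomorphic to $f^{-1}((a',b'))$, and hence to $\Int P$. The function $f_1\colon N\to(a',b')$ is proper and has at most one critical point. Let $c$ be its critical value, or any point of $(a',b')$ if there is none, and set $H=N\cap f_1^{-1}(c)$.

Over $(a',c)$ and over $(c,b')$, the function $f_1|_N$ is a trivial fibration, possibly with empty fiber. Compressing these two intervals gives, for each small $\varepsilon>0$, a diffeomorphism from $N$ onto
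\[
N_\varepsilon=\{w\in N:|f_1(w)-c|<\varepsilon\}
\]
that is homotopic in $N$ to the identity. By properness, the $N_\varepsilon$ form a basis of neighborhoods of $H$. Their closures are nonempty, compact and connected, and they decrease to $H$. So $H$ is nonempty, compact and connected, and $(N,H)$ is a slice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-5}]
Identify $\Int P$ with the manifold $N$ of Lemma~\ref{lem-4-1}. Proposition~\ref{prop-2-4} gives an open embedding $\theta_1\colon V\to X$ and a regular map $G\colon X\to Y$ such that $G\circ\theta_1$ is homotopic to $g|_V$. Let $\iota\colon N\to V$ be an open embedding homotopic in $N$ to the identity, and put $\theta=\theta_1\circ\iota$. Then $G\circ\theta$ is homotopic to $g$. It remains to apply Theorem~\ref{th-3-1} to $g\circ\theta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-1-2} and~\ref{th-1-4}]
Let $M$ be an $n$-dimensional manifold.

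\smallskip
\emph{Step 1. Cutting $M$.}
Choose a proper Morse function $f\colon M\to[0,\infty)$ that takes distinct values at distinct critical points. Choose regular values $a_0<a_1<\cdots$, with $a_0<0$ and $a_i\to\infty$, such that each interval $[a_{i-1},a_i]$ contains at most one critical value. Put $\Lambda=\bigcup_if^{-1}(a_i)$.

We call the connected components of the sets $f^{-1}([a_{i-1},a_i])$ \emph{pieces}. They are elementary manifolds, and their interiors are the components of $M\setminus\Lambda$. Each component $L$ of $\Lambda$ is a boundary component of exactly two pieces, $P^-(L)$ below it and $P^+(L)$ above it. Choose pairwise disjoint open tubular neighborhoods $C_L\cong L\times\R$ of the components $L=L\times\{0\}$. For a piece $P$, let $\widehat P$ be the union of $P$ and the sets $C_L$ with $L\subseteq\partial P$. If the $C_L$ are thin enough, $\widehat P$ is diffeomorphic to $\Int P$.

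\smallskip
\emph{Step 2. Atlases on the pieces.}
For each piece $P$, apply Proposition~\ref{prop-3-2} with $Y=\R$ and $g=0$ to the slice given by Lemma~\ref{lem-4-1}. By that lemma, $\widehat P$ has an open embedding into the resulting neighborhood $V$. We thus obtain an open embedding
\[
\theta_P\colon\widehat P\to X_P
\]
into a nonsingular rational variety, and a one-sided rational atlas $\varphi_{P,1},\ldots,\varphi_{P,n}$ of $\widehat P$ with bounded images, such that all the maps $\varphi_{P,i}\circ\theta_P^{-1}$ are locally regular. These properties persist if $\theta_P$ and all the $\varphi_{P,i}$ are precomposed with the same diffeomorphism of $\widehat P$.

\smallskip
\emph{Step 3. Atlases on the collars.}
Fix a component $L$ of $\Lambda$ and write $P^\pm=P^\pm(L)$. Once the closed manifold $L$ is given a Nash structure, $(C_L,L)$ is a slice. The variety $Y=X_{P^-}\times X_{P^+}$ is nonsingular and rational, so Proposition~\ref{prop-3-2} applies to the map
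\[
g=(\theta_{P^-}|_{C_L},\theta_{P^+}|_{C_L})\colon C_L\to Y.
\]
It provides a neighborhood $V_L$ of $L$ and an open embedding $\theta_L\colon V_L\to X_L$ into a nonsingular rational variety. Fix $\delta>0$ with $L\times[-2\delta,2\delta]\subset V_L$, and put $T_L=L\times(-\delta,\delta)$.

The proposition then gives regular maps $F^\pm\colon X_L\to X_{P^\pm}$ and a one-sided rational atlas $\varphi_{L,1},\ldots,\varphi_{L,n}$ of $V_L$ with bounded images. The maps $F^\pm\circ\theta_L\circ\varphi_{L,j}^{-1}$ are locally regular, and $F^\pm\circ\theta_L$ is as close to $\theta_{P^\pm}|_{V_L}$ as we wish. For a close enough approximation, the maps
\[
\tau^\pm=\theta_{P^\pm}^{-1}\circ F^\pm\circ\theta_L\colon L\times[-2\delta,2\delta]\to C_L
\]
are defined and $\C^1$ close to the inclusion. Write $\tau^\pm=\exp v^\pm$ for small vector fields $v^\pm$, using a Riemannian metric, and multiply $v^\pm$ by a fixed cutoff function. This yields compactly supported diffeomorphisms $\sigma^\pm$ of $C_L$ that agree with $\tau^\pm$ on $T_L$.

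Extend $\sigma^\pm$ by the identity to $\widehat{P^\pm}$, and precompose $\theta_{P^\pm}$ and the charts $\varphi_{P^\pm,i}$ with it. This changes nothing outside $C_L$, so it can be done for all $L$ independently. Keeping the same notation for the modified maps, we now have the exact identities
\begin{equation}\label{eq-5}
\theta_{P^\pm}=F^\pm\circ\theta_L\quad\text{on }T_L.
\end{equation}
Theorem~\ref{th-1-4} follows, with $T=\bigcup_LT_L$ and the embeddings $\theta_P|_{\Int P}$ and $\theta_L|_{T_L}$.

\smallskip
\emph{Step 4. The atlas of $M$.}
Restrict each chart $\varphi_{P,i}$ to the part of its domain lying in $\Int P$, and each chart $\varphi_{L,j}$ to the part lying in $T_L$. The restricted charts cover $M$. Charts belonging to different pieces do not overlap, and neither do charts belonging to different collars. If $\varphi_{P,i}$ and $\varphi_{L,j}$ overlap, then $P=P^\pm(L)$, and \eqref{eq-5} gives
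\[
\varphi_{P,i}\circ\varphi_{L,j}^{-1}
=(\varphi_{P,i}\circ\theta_P^{-1})\circ(F^\pm\circ\theta_L\circ\varphi_{L,j}^{-1}).
\]
This map is locally regular.

There are countably many charts and their images are bounded. After composing them with translations of $\R^n$, we may assume that the images are pairwise disjoint. For $j=1,\ldots,n$, let $\varphi_j$ be the union of the charts $\varphi_{P,j}$ over all $P$, and let $\varphi_{n+j}$ be the union of the charts $\varphi_{L,j}$ over all $L$. Then $\varphi_1,\ldots,\varphi_{2n}$ is a one-sided rational atlas of $M$, which proves Theorem~\ref{th-1-2}.
\end{proof}

\end{document}
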